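\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Eend}{\mathcal{E}_{\rm end}}
\newcommand{\er}{e_{\rm rad}}
\newcommand{\tu}{\tilde u}
\newcommand{\gp}{(\mathrm{GP})_\eps}
\newcommand{\ds}{(\mathrm{DS})}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Oscillating dark solitons for the Gross-Pitaevskii equation in a trap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Busch and Anglin predicted that a dark soliton in a harmonically trapped
condensate oscillates at the frequency of the trap divided by $\sqrt2$. As far as
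we know, this law has only been obtained by formal arguments. We prove it for the
one-dimensional Gross-Pitaevskii equation in the Thomas-Fermi limit $\eps\to0$,
for every amplitude smaller than the size of the condensate, for perturbed data
in the energy space, and over $o(\eps^{-1/2})$ periods. We also derive the law of
motion in a general potential, and that of radially symmetric ring solitons.
\end{abstract}

\section{Introduction}

This paper deals with the motion of dark solitons for the Gross-Pitaevskii
equation with a smooth external potential,
$$
i\eps\partial_t\psi+\frac{\eps^2}{2}\Delta\psi=\big(V+|\psi|^2-1\big)\psi,
\leqno{\gp}
$$
in the Thomas-Fermi limit $\eps\to0$. Our main concern is dimension $d=1$, where
$x\in\Omega:=\R$. We also allow $d\geq2$ when $V$ and $\psi$ are radially
symmetric. In that case $x\in\Omega:=(0,\infty)$ is the radius and
$\Delta=\partial_x^2+\frac{d-1}{x}\partial_x$.

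In the one-dimensional harmonic trap $V=x^2/2$, the center of mass of every
solution oscillates with frequency one. A dark soliton is a notch of width $\eps$
in the density $|\psi|^2$, and it behaves differently. Using a multiple scale
expansion, Busch and Anglin \cite{BA} found that its frequency is $1/\sqrt2$.
Konotop and Pitaevskii \cite{KP} then argued that the soliton moves like a
particle whose own energy is conserved, which gives the same frequency for all
amplitudes. Such oscillations have been observed \cite{Be,We}. We refer to
\cite{PFK} for further asymptotic and numerical work, and to \cite{Fr} for a
survey.

We are not aware of a proof of this law, even for a fraction of a period. For
$V=0$, dark solitons are known to be orbitally \cite{Li,BGSS,GZ} and
asymptotically \cite{BGS,GS} stable. In the trap, the rigorous results that we
know concern stationary states \cite{Pe} and small periodic motions near the
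linear limit \cite{PK}. Motion in a slowly varying medium is well understood for
bright solitons \cite{BJ,FGJS}, for solitons of Korteweg-de Vries equations
\cite{Ho,Mu}, and for planar vortices \cite{JS2}. Three features set the present
problem apart. The mass missing in the notch changes along the motion, so that
the soliton keeps emitting sound. That sound is confined by the trap and comes
back. Finally, the soliton vanishes at one point each time it turns around, and
hydrodynamical variables are then singular.

Theorems \ref{thm:harm} and \ref{thm:main} below establish the predictions of
\cite{BA,KP} for the cubic equation $\gp$.

\subsection{Reference dark solitons}

For $|s|<1$ we write $\kappa:=\sqrt{1-s^2}$ and
$$
F_s(y):=\kappa\tanh(\kappa y),\qquad U_s:=F_s+is.
$$
The function $U_s(y-s\tau)$ solves $iu_\tau+\frac12u_{yy}+(1-|u|^2)u=0$, an
equation whose sound speed is one. We have $U_s'=1-|U_s|^2=\kappa^2-F_s^2$, and
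$$
\int_\R e(U_s)\,dy=\frac43\kappa^3,\qquad\text{where}\quad
e(u):=\frac12|u_y|^2+\frac12(1-|u|^2)^2 .
$$

The background of the soliton is a positive stationary solution $\eta=\eta_\eps$
of $\gp$: the ground state in the case of a trap, or $\eta=1$ if $V=0$. We set
$\rho:=1-V$, and we fix a compact interval $J\subset\Omega$ on which $\rho>0$. The
following estimate is classical (see \cite{GPe} for much more). A short proof is
given in Appendix \ref{app:A}.

\begin{lem}\label{lem:eta}
For small $\eps$, we have on $J$
$$
|\eta-\sqrt\rho|\leq C\eps^2,\qquad |\eta'-(\sqrt\rho)'|\leq C\eps,\qquad
|\eta''|\leq C.
$$
\end{lem}

Following Lassoued and Mironescu \cite{LM}, we write $\psi=\eta u$ and consider
$$
E_\eps(u,\Omega'):=\frac1{2\eps}\int_{\Omega'}\Big(\eps^2\eta^2|\partial_xu|^2
+\eta^4(1-|u|^2)^2\Big)x^{d-1}dx,\qquad E_\eps(u):=E_\eps(u,\Omega).
$$
Up to an additive constant, $\eps E_\eps(u)$ is the hamiltonian of $\gp$. The
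reference soliton with position $X\in J$ and velocity $v$, $|v|<\eta(X)$, is
$$
u^*_{X,v}(x):=U_s\Big(\frac1\eps\int_X^x\eta\Big),\qquad s:=\frac{v}{\eta(X)}.
$$
We measure the distance from $u$ to $u^*=u^*_{X,v}$ by
\begin{multline*}
\D_\eps(u;X,v)^2:=\min_{\theta\in\R}\Big\{\frac1\eps\int_J
\Big(\eps^2|\partial_x(u-e^{i\theta}u^*)|^2+(|u|^2-|u^*|^2)^2\Big)dx\\
+|u(X)-e^{i\theta}u^*(X)|^2\Big\}+E_\eps(u,\Omega\setminus J).
\end{multline*}
This is a rescaled form of the usual distance on the energy space, as in
\cite{BGSS}. The soliton itself has an energy of order one. When $\D_\eps$ is
small, $|u|$ is uniformly close to $|u^*|$ on $J$, so that the density has a
single notch there, located near $X$.

\subsection{The reduced system}

To leading order the energy of $u^*_{X,v}$ is
$$
H(X,v):=\frac43X^{d-1}\big(\rho(X)-v^2\big)^{3/2}.
$$
It is conserved by the system
$$
\dot X=v,\qquad \dot v=a(X,v):=-\frac12V'(X)+\frac{d-1}{3X}\big(\rho(X)-v^2\big),
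\leqno{\ds}
$$
where the last term is absent if $d=1$. In dimension one we thus get
$2\ddot X=-V'(X)$, the law of \cite{BA,KP}. In the harmonic trap the subsonic
region $\{v^2<\rho(X)\}$ is filled by periodic orbits of frequency $1/\sqrt2$.

For $d\geq2$ and $V=0$, the system says that $X^{2(d-1)/3}(1-v^2)$ is constant.
For $d=2$ this is the law of ring dark solitons predicted by Kivshar and Yang
\cite{KY}. The general form of $\ds$ was proposed in \cite{KK}.

\subsection{Statement of the main results}

We begin with the harmonic trap, for which the statement is explicit. It will be
deduced from Theorem \ref{thm:main}, which applies to any potential.

\begin{thm}\label{thm:harm}
Let $d=1$, $V=x^2/2$, and let $\eta$ be the ground state. Let
$X_0^2/2+v_0^2<1$, set
$$
\bar X(t):=X_0\cos\frac{t}{\sqrt2}+\sqrt2\,v_0\sin\frac{t}{\sqrt2},
$$
and let $J\subset(-\sqrt2,\sqrt2)$ contain the range of $\bar X$ in its interior.
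There exist $\eps_0,\sigma_0,C_0>0$ such that the following holds for
$\eps\leq\eps_0$. Let $\psi=\eta u$ be the solution of $\gp$ with an initial datum
$\psi^0=\eta u^0\in H^1(\R)$ such that $x\psi^0\in L^2(\R)$ and
$$
\D_0:=\D_\eps(u^0;X_0,v_0)\leq\sigma_0 .
$$
Then there are Lipschitz functions $X,v$ such that, for
$0\leq t\leq\sigma_0\eps^{-1/2}$,
\begin{align*}
\D_\eps\big(u(t);X(t),v(t)\big)&\leq C_0\big(\D_0+\sqrt\eps\,(1+t)\big),\\
|X(t)-\bar X(t)|+|v(t)-\dot{\bar X}(t)|&\leq C_0\big(\D_0+\eps(1+t)^2\big).
\end{align*}
\end{thm}

For $u^0=u^*_{X_0,v_0}$ the number $\D_0$ is exponentially small. The notch then
follows $\bar X$ up to $O(\eps)$, which is its own width, on bounded time
intervals. It follows $\bar X$ up to $o(1)$ for $t=o(\eps^{-1/2})$.

For the general statement, we fix an open set $\cO\subset\R^2$ whose closure is a
compact subset of $\{(X,v):\ X\in{\rm int}\,J,\ v^2<\rho(X)\}$, and a point
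$(X_0,v_0)\in\cO$.

\begin{thm}\label{thm:main}
There exist $\eps_0,\sigma_0,C_0>0$, depending only on $d$, $V$, $J$, $\cO$ and
$(X_0,v_0)$, such that the following holds for $\eps\leq\eps_0$. Let $\psi=\eta u$
be a solution of $\gp$ on $[0,T]$ which is smooth on $J\times[0,T]$ and satisfies
$$
E_\eps(u(t))\leq E_\eps(u(0))<\infty\quad\text{for all }t,\qquad
\D_0:=\D_\eps(u(0);X_0,v_0)\leq\sigma_0 .
$$
Then there are a time $T_*>0$ and a smooth curve $(X,v):[0,T_*]\to\overline\cO$,
with $|\dot X|+|\dot v|\leq C_0$ and
$|X(0)-X_0|+|v(0)-v_0|\leq C_0(\D_0+\eps)$, such that for $t\leq T_*$
\begin{align}
\D_\eps\big(u(t);X(t),v(t)\big)&\leq C_0\big(\D_0+\sqrt\eps\,(1+t)\big),
\label{eq:main1}\\
\int_0^t\Big(|\dot X-v|+|\dot v-a(X,v)|\Big)dt'&\leq
C_0\sqrt\eps\,(1+t)\big(\D_0+\sqrt\eps\,(1+t)\big).\label{eq:main2}
\end{align}
Either $T_*=\min(T,\sigma_0\eps^{-1/2})$, or $(X,v)(T_*)\in\partial\cO$.
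\end{thm}

\begin{rem}
On a fixed time interval, \eqref{eq:main2} and the Gronwall inequality show that
$(X,v)$ is within $C(\sqrt\eps\,\D_0+\eps)$ of the solution of $\ds$ with the same
initial value, as long as both stay in $\cO$. This tends to zero with $\eps$ even
if $\D_0$ does not. Sound which carries a small but fixed fraction of the energy
therefore has no effect on the limiting law of motion.
\end{rem}

We close this introduction with the limitations of these results. We consider a
single soliton, which stays away from the sonic threshold and from the edge of
the condensate. The proof uses the integrability of the cubic equation without
potential. When $d\geq2$ nothing is claimed about non radial perturbations, for
which transverse instability is expected. We do not know whether the time scale
$\eps^{-1/2}$ is optimal.

\section{Strategy for the proofs}

The plan is modelled on the work of Jerrard and Smets \cite{JS} on leapfrogging
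vortex rings. There, the distance to a reference field is controlled by the
excess of the energy over the reduced hamiltonian. The direct estimate of this
excess is too weak by a large factor. Their key observation is that the factor is
recovered by subtracting from the energy a localised momentum, multiplied by the
speed of the rings.

We meet the same difficulty. The direct estimate for the excess $\Sigma$ is
$|d\Sigma/dt|\leq C(\Sigma+C\eps)^{1/2}$, which gives no information at times of
order one. We recover a factor $\sqrt\eps$, on average in time, from a localised
momentum. In our setting, energy minus speed times momentum appears as the flux
of momentum through the soliton. It is positive because the soliton is subsonic.

Two other ingredients have known ancestors. Positivity of a flux is the basis of
the monotonicity formulas of \cite{MM,BGS}, and Holmer \cite{Ho} used a local
virial estimate to follow a Korteweg-de Vries soliton in a slowly varying
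potential. To separate the soliton from the sound we use an eigenfunction of the
Zakharov-Shabat operator \cite{ZS}. Following the corresponding eigenvalue is
classical in formal perturbation theory \cite{KM}, and the operator is used for
orbital stability in \cite{GZ}. The eigenfunction plays for us the role that the
Miura transform plays in \cite{MV,BK}. No result from these papers is needed in
the proofs.

\subsection{Frames, excess energy and approximation by a reference soliton}

We introduce the variables $y=\eps^{-1}\int^x\eta$ and $\tau=t/\eps$. A dot now
stands for $d/d\tau$, until the proof of Theorem \ref{thm:main}. The interval $J$
becomes $I=[y_-,y_+]$, and on $I$ the equation reads
\begin{equation}\label{eq:u}
u_\tau=ic\Big(\frac12u_{yy}+(1-|u|^2)u\Big)+i\gamma u_y,\qquad
c:=\eta^2,\quad W:=x^{d-1}\eta^3,\quad\gamma:=\frac{cW_y}{2W}.
\end{equation}
Moreover $E_\eps(u,J)=\int_IWe(u)\,dy$, and $u^*_{X,v}=U_s(\cdot-Y)$ with
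$Y=y(X)$. By Lemma \ref{lem:eta}, $c$ and $W$ are bounded above and below on $I$,
and
\begin{equation}\label{eq:coef}
|c_y|+|W_y|+|\gamma|\leq C\eps,\qquad|c_{yy}|+|\gamma_y|\leq C\eps^2.
\end{equation}
We extend $c$, $W$ and $\gamma$ by constants outside $I$. Throughout, $C$ and
$c_0$ are positive constants which depend only on $d,V,J,\cO$, and $\eps$ is small.

We fix a number $s_1<1$ larger than $\max_{\overline\cO}|v|/\sqrt{\rho(X)}$, and
set $\kappa_1:=\sqrt{1-s_1^2}$. We fix a compact interval
$J'\subset{\rm int}\,J$ whose interior contains the projection of
$\overline\cO$. Let $0\leq\chi\leq1$ be a smooth function of $x$ with compact
support in ${\rm int}\,J$ and equal to one on $J'$. As a function of $y$ it
satisfies $|\chi_y|\leq C\eps$ and $|\chi_{yy}|\leq C\eps^2$. Finally, $\varphi\geq0$
is a smooth even function of integral one supported in $(-\frac12,\frac12)$.

It is convenient to replace $u$ by a function defined on the whole line. Let
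$I_\pm$ be the two unit intervals at the ends of $I$, and
$\Eend:=\int_{I_-\cup I_+}e(u)$. Let $\bar u_\pm$ be the average of $u$ against the
translate of $\varphi$ supported in $I_\pm$. When $\Eend$ is small,
$m_\pm:=\bar u_\pm/|\bar u_\pm|$ is well defined, and we set
$$
\tu:=\chi_0u+(1-\chi_0)m_\pm .
$$
Here $\chi_0$ is a smooth cut-off with bounded derivatives, compactly supported
in ${\rm int}\,I$ and equal to one on $I\setminus(I_-\cup I_+)$, and the sign is
that of the nearest end. On $I_\pm$ the oscillation of $u$ is at most
$C\Eend^{1/2}$, and so is $|1-|u||$ at some point. Therefore
\begin{equation}\label{eq:ends}
\|u-m_\pm\|_{H^1(I_\pm)}^2+\|\tu-u\|_{H^1(I_\pm)}^2+\int_{I_\pm}e(\tu)\leq C\Eend.
\end{equation}

Given a real function $\alpha$ and numbers $s,Y$, we define real functions
$f,k,n,w$ by
$$
\tu=e^{i\alpha}(f+ik),\qquad k=s+n,\qquad f=F+w,\qquad F:=F_s(\cdot-Y).
$$
We call $(\alpha,s,Y)$ a \emph{frame} for $u$ if $|s|\leq s_1$, $Y\in y(J')$ and
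\begin{equation}\label{eq:frame}
\alpha_y=-2n\quad\text{on }\R,\qquad\int\varphi(y-Y)f(y)\,dy=0.
\end{equation}
The first equation is the Zakharov-Shabat problem $\phi_y=is\phi-\tu\bar\phi$,
written for the argument $\alpha/2$ of $\phi$. With $\zeta:=1-|\tu|^2$, we set
\begin{equation}\label{eq:ABh}
A:=f_y+2nk,\qquad B:=n_y-2nf,\qquad h:=f_y+2n^2-\zeta=A-\zeta-2sn,
\end{equation}
so that $\tu_y=e^{i\alpha}(A+iB)$. For an exact soliton, $\alpha$ is constant and
$n=h=w=0$. We think of $(n,h)$ as the sound, and we measure it by
$$
N^2:=\int(h^2+n^2+n_y^2),\qquad
\cN:=N+\|n\|_\infty+\|w\|_\infty+\Eend^{1/2}.
$$
A frame is \emph{admissible} if $\cN\leq\delta_1$, where $\delta_1>0$ is a small
constant fixed in the course of the proofs. The constants $C$ and $c_0$ do not
depend on it.

On the two half-lines where $\tu=m_\pm$ we have $n_y=2fn$. For an admissible
frame, $n$ is bounded and $\pm f\geq\kappa_1/2$ there. Consequently
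\begin{equation}\label{eq:outside}
n=h=0,\quad f=\pm\kappa,\quad\alpha_y=0\qquad\text{on these half-lines.}
\end{equation}

\begin{prop}\label{prop:frame}
Let $(X_0,v_0)\in\cO$, and let $s_0,Y_0$ be the corresponding parameters. If
$\D:=\D_\eps(u;X_0,v_0)$ and $\eps$ are small enough, then $u$ has a frame with
$$
|s-s_0|+|Y-Y_0|+\cN\leq C(\D+\eps).
$$
\end{prop}

In a frame, the energy and momentum densities split exactly into a part due to
the sound and a derivative.

\begin{lem}\label{lem:alg}
Let $\er:=\frac12h^2+\frac12n_y^2+2n^2(1-n^2)$ and $p:=-2nh+4n^3$. In any frame,
\begin{gather}
e(\tu)=\er+\Phi_y,\qquad\Phi:=\kappa^2f-\tfrac13f^3-n^2f,\label{eq:energy}\\
\Im(\bar{\tu}\,\tu_y)=p+\big(\alpha+(n-s)f\big)_y,\label{eq:mom}\\
f_y+f^2=\kappa^2+h-2sn-3n^2.\label{eq:riccati}
\end{gather}
\end{lem}

Given a number $E_0\geq E_\eps(u)$, we define the excess energy of a frame by
\begin{equation}\label{eq:Sigma}
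\Sigma:=E_0-\frac43W(Y)\kappa^3 .
\end{equation}

\begin{prop}\label{prop:excess}
There exists $C_1>0$ such that every admissible frame satisfies
$\|w\|_{H^1}\leq CN$ and $\Sigma+C_1\eps\geq\eps$. Moreover, with $X=x(Y)$ and
$v=\eta(X)s$,
\begin{gather}
\cN^2+\D_\eps(u;X,v)^2\leq C(\Sigma+C_1\eps),\label{eq:coercive}\\
E_\eps(u)-\frac43W(Y)\kappa^3\leq C(\cN^2+\eps)+E_\eps(u,\Omega\setminus J).
\label{eq:converse}
\end{gather}
\end{prop}

Nothing special happens at $s=0$ in these statements. This is what allows us to
go through the turning points.

\subsection{Time evolution of the frame and of the momentum}

From now on $u$ is a solution as in Theorem \ref{thm:main}, and
$E_0:=E_\eps(u(0))$. As long as $\Eend$ is small, testing \eqref{eq:u} against the
translates of $\varphi$ gives $|\dot m_\pm|\leq C$. Hence $\tu$ satisfies
\eqref{eq:u} on $\R$ with an additional term $R$ on the right-hand side. The terms
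in $u_{yy}$ cancel in the computation of $R$, so that
\begin{equation}\label{eq:R}
R=0\ \text{ on }I\setminus(I_-\cup I_+),\qquad\|R\|_{L^2+L^\infty}\leq C.
\end{equation}
We write $e^{-i\alpha}R=R_1+iR_2$.

\begin{prop}\label{prop:evol}
An admissible frame at time $\tau_0$, with $|s|<s_1$ and $x(Y)\in{\rm int}\,J'$,
extends to nearby times as a smooth family of frames satisfying
\eqref{eq:outside}. The extension is locally unique, and $\cN$ is continuous
along it. The function $\beta:=\alpha_\tau+ch$ is bounded on $\R$ at each time,
and
\begin{gather}
f_\tau=cG_y+\beta k-\gamma B+R_1,\qquad G:=(n-s)f-\tfrac12n_y,\label{eq:f}\\
\beta_y-2f\beta=2\dot s+c_yh-2\gamma A-2R_2.\label{eq:beta}
\end{gather}
On the support of $\chi$ we have
\begin{equation}\label{eq:p}
p_\tau+c\,\partial_y\Big(\er+n_y^2-np-(nn_y)_y\Big)=(4n^2-2h)D-2nQ,
\end{equation}
where $D:=\frac12(c_yh-\beta_y)$ and
$Q:=c_yG_y+(\beta k)_y-(\gamma B)_y-2\gamma(fB-kA)$.
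\end{prop}

The left-hand side of \eqref{eq:p} involves neither $f$ nor $s$. The soliton acts
on the sound only through the right-hand side, which is of order $\eps$.

\subsection{Expansion of the equations of motion}

The parameters of the frame are only affected by the sound which is close to the
soliton. We set $\ell:=(1-s_1)/8$ and
$$
\Theta(y):=\tanh\big(\ell(y-Y)\big),\qquad
M^2:=\int\Theta_y\,(h^2+n^2+n_y^2)\leq N^2 .
$$
We also use the notation
$$
\mathfrak r:=|h|+|n|+|n_y|,\qquad\mathfrak e:=e^{-\kappa_1|y-Y|/2},\qquad
\Lambda g:=e^{-\frac32\kappa_1|\cdot|}*|g| .
$$
Since $2\ell\leq\kappa_1/2$, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:loc}
\int\mathfrak e\,\mathfrak r\leq CM.
\end{equation}

\begin{prop}\label{prop:motion}
Along a smooth family of admissible frames,
\begin{equation}\label{eq:motion}
|\dot Y-c(Y)s|\leq C(M+\eps),\qquad
\Big|\dot s-\frac23\gamma(Y)\kappa^2\Big|+|\dot\Sigma|\leq C\eps(M+\eps).
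\end{equation}
Moreover, there is a function $g\geq\mathfrak r+|w_y|$ with $\|g\|_{L^2}\leq CN$
such that, on the support of $\chi$,
\begin{equation}\label{eq:betabound}
|\beta|\leq C\eps,\qquad|\beta_y|\leq C\eps(\mathfrak e+g)+Ce^{-c_0/\eps}.
\end{equation}
\end{prop}

Inserting $M^2\leq N^2\leq C(\Sigma+C_1\eps)$ in \eqref{eq:motion} yields the
useless estimate mentioned at the beginning of this section.

\subsection{The key argument}

We consider the localised momentum
$$
K:=\int\chi\,\Theta\,p\,dy,\qquad|K|\leq CN^2.
$$
It compares the momentum of the sound on the two sides of the soliton.

\begin{prop}\label{prop:key}
If $\delta_1$ is small enough, then along a smooth family of admissible frames
\begin{equation}\label{eq:key}
\dot K\geq c_0M^2-C\eps(N^2+\eps).
\end{equation}
\end{prop}

\begin{proof}
By \eqref{eq:p} and integration by parts,
$$
\dot K=\int(\chi\Theta c)_y(\er+n_y^2-np)+\int(\chi\Theta c)_{yy}\,nn_y
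-\dot Y\int\chi\Theta_yp+T,
$$
where $T:=\int\chi\Theta\big((4n^2-2h)D-2nQ\big)$. We have $\chi(Y)=1$, and the
derivatives of $\Theta$ decay exponentially away from $Y$. By \eqref{eq:coef},
the identities
$$
(\chi\Theta c)_y=c(Y)\Theta_y+O(\eps),\quad
(\chi\Theta c)_{yy}=c(Y)\Theta_{yy}+O(\eps),\quad\chi\Theta_y=\Theta_y+O(\eps)
$$
therefore hold uniformly in $y$. Since $k=s+n$, we obtain
\begin{multline}\label{eq:Kdot}
\dot K=c(Y)\int\Big(\Theta_y\big(\er-kp+n_y^2\big)+\Theta_{yy}nn_y\Big)\\
-\big(\dot Y-c(Y)s\big)\int\Theta_yp+O(\eps N^2)+T.
\end{multline}

The main term is the combination $\er-kp$ of energy and momentum. We have
$|p|\leq\frac12h^2+2n^2+4|n|^3\leq(1+C\delta_1)\er$ and $|k|\leq s_1+\delta_1$.
For small $\delta_1$ this gives
$$
\er-kp\geq\frac{1-s_1}{2}\,\er .
$$
Next, $|\Theta_{yy}|\leq2\ell\Theta_y$ and $|nn_y|\leq\er$, so that
$|\Theta_{yy}nn_y|\leq\frac{1-s_1}4\Theta_y\er$. By \eqref{eq:motion}, the second
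term in \eqref{eq:Kdot} is at most $C(\delta_1+\eps)M^2$ in absolute value. For
small $\delta_1$ and $\eps$, the first two terms thus add up to at least
$2c_0M^2$.

It remains to estimate $T$. We split
$$
Q=Q_0+c_y\big(nf-\tfrac12n_y\big)_y-(\gamma B)_y,\qquad
Q_0:=-sc_yf_y+\beta_yk+\beta n_y-2\gamma(fB-kA).
$$
We have $|f_y|+|A|\leq C(\mathfrak e+g)$ and $|B|\leq C\mathfrak r$. By
\eqref{eq:coef} and \eqref{eq:betabound},
$$
|D|+|Q_0|\leq C\eps(\mathfrak e+g)+Ce^{-c_0/\eps}
$$
on the support of $\chi$, whose length is at most $C/\eps$. In $T$ these two
functions are multiplied by factors bounded by $C\mathfrak r$. In view of
\eqref{eq:loc}, they contribute at most $C\eps(M+N^2+\eps)$. After one integration
by parts, the two other terms of $Q$ contribute
$$
2\int(\chi\Theta c_yn)_y\big(nf-\tfrac12n_y\big)-2\int(\chi\Theta n)_y\,\gamma B
=O(\eps N^2).
$$
Since $C\eps M\leq c_0M^2+C'\eps^2$, the proof is complete.
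\end{proof}

\subsection{Control of the excess}

The quantity $K$ is bounded by the excess, and its derivative controls the sound
near the soliton. This leads to an estimate without exponential growth.

\begin{prop}\label{prop:control}
Consider a smooth family of admissible frames on $[0,\tau]$, and let
$S(\tau):=\sup_{[0,\tau]}(\Sigma+C_1\eps)^{1/2}$. Then
\begin{equation}\label{eq:control}
S(\tau)\leq S(0)+C\sqrt\eps\,(1+\eps\tau),\qquad
\eps\int_0^\tau(M+\eps)\leq C\sqrt\eps\,(1+\eps\tau)S(\tau).
\end{equation}
\end{prop}

\section{Proofs}

We repeatedly use Lemma \ref{lem:ode} of Appendix \ref{app:B}, which concerns the
operators $\partial_y\pm2f$. We assume that $\delta_1\leq\kappa_1/4$, so that it
applies to admissible frames.

\medskip
\noindent{\bf Proof of Proposition \ref{prop:frame}.}
Let $U:=U_{s_0}(\cdot-Y_0)$ and $F_0:=\Re U$. After multiplying $u$ by a constant
phase, we may assume that the minimum defining $\D$ is attained at $\theta=0$.
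Outside $I\setminus(I_-\cup I_+)$, the function $U'=1-|U|^2$ is exponentially
small in $1/\eps$. Hence $\Eend^{1/2}\leq C(\D+\eps)$. By \eqref{eq:ends}, the
difference $z:=\tu-U$ satisfies
\begin{equation}\label{eq:z}
\|z_y\|_{L^2(\R)}+\big\||\tu|^2-|U|^2\big\|_{L^2(\R)}+|z(Y_0)|\leq
\delta:=C(\D+\eps).
\end{equation}
In particular $|z(y)|\leq\delta(1+|y-Y_0|^{1/2})$.

\smallskip
\noindent{\bf Step 1: an approximate phase.}
On each of the half-lines $\{|y-Y_0|\geq1\}$ we have $|U|\geq c_0$. There, both
$(\tu/U)_y=(z_yU-zU')/U^2$ and $|\tu/U|^2-1$ are bounded by $C\delta$ in $L^2$.
It follows that $|\tu/U|-1$ is bounded by $C\delta$ in $H^1$, and hence
uniformly. We may thus write $\tu/U=|\tu/U|e^{i\alpha_1}$, with
$\|\alpha_1'\|_{L^2}\leq C\delta$ and with $|\alpha_1|\leq C\delta$ for
$1\leq|y-Y_0|\leq2$. Let $\alpha_0$ be the product of $\alpha_1$ with a cut-off
which vanishes for $|y-Y_0|\leq1$ and equals one for $|y-Y_0|\geq2$. Then
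$$
e^{-i\alpha_0}\tu=U+b,\qquad\|b\|_\infty+\|\alpha_0'\|_{L^2}\leq C\delta,\qquad
\alpha_0(Y_0)=0.
$$

\smallskip
\noindent{\bf Step 2: the exact phase.}
We look for $\alpha=\alpha_0+\vartheta$ and $s=s_0+\sigma$. The first equation in
\eqref{eq:frame} becomes $\vartheta_y-2F_0\vartheta=2\sigma+\mathcal G(\vartheta)$,
with
$$
\mathcal G(\vartheta):=-\alpha_0'+2s_0(1-\cos\vartheta)+2F_0(\sin\vartheta-\vartheta)
-2\Im(e^{-i\vartheta}b).
$$
Let $\mu_0$ be the weight associated with $F_0$ in Lemma \ref{lem:ode}. Given a
bounded continuous $\vartheta$, we set
$\sigma:=-\frac12\int\mu_0\mathcal G(\vartheta)$, and we let $\mathcal T\vartheta$ be
the bounded solution of the linear equation with right-hand side
$2\sigma+\mathcal G(\vartheta)$. We have $\|\mathcal G(0)\|_{L^2+L^\infty}\leq C\delta$.
On the ball $\{\|\vartheta\|_\infty\leq r\}$, $r\leq1$, the differences of
$\mathcal G$ are bounded in $L^\infty$ by $C(r+\delta)$ times those of $\vartheta$.
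So $\mathcal T$ is a contraction of a ball of radius $C\delta$. Its fixed point
satisfies $|\sigma|+\|\vartheta\|_\infty\leq C\delta$, whence
$\|n\|_\infty+\|f-F_0\|_\infty\leq C\delta$.

The function $Y\mapsto\int\varphi(y-Y)F_0(y)\,dy$ vanishes at $Y_0$, and its
derivative is at least $c_0$ near $Y_0$. The second equation in \eqref{eq:frame}
therefore has a solution with $|Y-Y_0|\leq C\delta$, and then
$\|w\|_\infty\leq C\delta$.

\smallskip
\noindent{\bf Step 3: the bound on $N$.}
We have $|\alpha(y)|\leq C\delta(1+|y-Y_0|^{1/2})$, and
$$
B=\Im(e^{-i\alpha}z_y)-U'\sin\alpha,\qquad
A-\zeta=\Re(e^{-i\alpha}z_y)+U'(\cos\alpha-1)+|\tu|^2-|U|^2 .
$$
By \eqref{eq:z}, both functions are bounded by $C\delta$ in $L^2$. Since $n$ is a
bounded solution of $n_y-2fn=B$, Lemma \ref{lem:ode} gives
$\|n\|_{H^1}\leq C\delta$. Finally $h=A-\zeta-2sn$, so that $N\leq C\delta$. \qed

\medskip
\noindent{\bf Proof of Lemma \ref{lem:alg}.}
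Identity \eqref{eq:riccati} is the definition of $h$, since
$\zeta=\kappa^2-f^2-2sn-n^2$. From \eqref{eq:ABh} we compute
\begin{align*}
\tfrac12(A^2+\zeta^2-h^2)&=(\zeta+2sn)f_y+2n^2(k^2-n^2+\zeta),\\
\tfrac12B^2&=\tfrac12n_y^2+2n^2f^2-2fnn_y .
\end{align*}
We add these, and use $f^2+k^2+\zeta=1$ and $\zeta+2sn=\kappa^2-f^2-n^2$. This
gives \eqref{eq:energy}. Finally,
$\Im(\bar{\tu}\,\tu_y)=fB-kA=fn_y-kf_y-2n(1-\zeta)$ and $p=2n(\zeta-f_y)$, which
gives \eqref{eq:mom}. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:excess}.}

\smallskip
\noindent{\bf Step 1: the real part.}
Subtracting $F_y+F^2=\kappa^2$ from \eqref{eq:riccati}, we get
$$
w_y+(f+F)w=h-2sn-3n^2 .
$$
Since $\varphi$ is even, \eqref{eq:frame} gives $\int\varphi(y-Y)w=0$. Thus $w$
vanishes at some point within distance $\frac12$ of $Y$. Lemma \ref{lem:ode},
applied with $(f+F)/2$ in place of $f$, yields $|w|\leq C\Lambda\mathfrak r$. Hence
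$\|w\|_{H^1}\leq CN$, and $\|n\|_\infty+\|w\|_\infty\leq CN$.

\smallskip
\noindent{\bf Step 2: weighted energies.}
Let $\tilde\Phi:=\Phi-\frac23\kappa^3{\rm sgn}(y-Y)$. The identity
$$
\kappa^2f-\tfrac13f^3\mp\tfrac23\kappa^3=-\tfrac13(f\mp\kappa)^2(f\pm2\kappa)
$$
shows that $|\tilde\Phi|\leq C(\mathfrak e+w^2+n^2)$. So
$\|\tilde\Phi\|_{L^1}\leq C$, and $\tilde\Phi$ vanishes outside $I$ by
\eqref{eq:outside}. If $\omega$ is bounded and $|\omega_y|\leq C\eps$, then
\eqref{eq:energy} gives
\begin{equation}\label{eq:weighted}
\int\omega\,e(\tu)=\int\omega\,\er+\frac43\kappa^3\omega(Y)-\int\omega_y\tilde\Phi
=\int\omega\,\er+\frac43\kappa^3\omega(Y)+O(\eps).
\end{equation}

We first take $\omega=\chi W$. On its support $\tu=u$. Since $\er\geq0$, and since
$\chi$ vanishes on $I_\pm$,
\begin{equation}\label{eq:far}
c_0\Eend+E_\eps(u,\Omega\setminus J)\leq E_\eps(u)-\int\chi We(u)\leq\Sigma+C\eps .
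\end{equation}
We next take $\omega=W$. By \eqref{eq:ends},
$\int We(\tu)=E_\eps(u,J)+O(\Eend)$, and therefore
\begin{equation}\label{eq:near}
\int W\er=E_\eps(u,J)-\frac43W(Y)\kappa^3+O(\Eend+\eps).
\end{equation}
The left-hand side is comparable to $N^2$. Identity \eqref{eq:near} gives
\eqref{eq:converse} at once. Together with \eqref{eq:far} and Step 1, it also
gives $\Sigma+C_1\eps\geq\eps$ and
$\cN^2+E_\eps(u,\Omega\setminus J)\leq C(\Sigma+C_1\eps)$ for a suitable $C_1$.

\smallskip
\noindent{\bf Step 3: the distance.}
Let $\theta:=\alpha(Y)$ and $U:=U_s(\cdot-Y)$. Then
$|\tu(Y)-e^{i\theta}U(Y)|\leq CN$ and $\big||\tu|^2-|U|^2\big|\leq C(|w|+|n|)$.
Moreover
$$
\tu_y-e^{i\theta}U'=e^{i\alpha}(w_y+2nk+iB)+(e^{i\alpha}-e^{i\theta})F_y,
$$
and $|\alpha(y)-\theta|\leq2N|y-Y|^{1/2}$. This function is thus bounded by $CN$ in
$L^2$. We return from $\tu$ to $u$ with \eqref{eq:ends}, and obtain
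$\D_\eps(u;X,v)^2\leq C\cN^2+E_\eps(u,\Omega\setminus J)$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:evol}.}

\smallskip
\noindent{\bf Step 1: continuation.}
By \eqref{eq:outside}, for suitable continuous choices of the arguments,
\begin{equation}\label{eq:bc}
\alpha(y_-)=\arg m_--\pi+\arcsin s,\qquad\alpha(y_+)=\arg m_+-\arcsin s.
\end{equation}
Conversely, consider a solution on $I$ of
$\alpha_y=-2(\Im(e^{-i\alpha}\tu)-s)$ which satisfies \eqref{eq:bc}. Extended by
constants, it is a solution on $\R$ which satisfies \eqref{eq:outside}.

For $(s,\tau)$ given, we solve this ordinary differential equation starting from
the first condition in \eqref{eq:bc}. The solution is smooth in $(y,s,\tau)$. Its
derivative $b=\partial_s\alpha$ satisfies $b_y=2fb+2$ and $b(y_-)>0$, so that
$b(y_+)>0$. The implicit function theorem therefore solves the second condition
for $s=s(\tau)$. It also solves the second equation in \eqref{eq:frame} for
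$Y=Y(\tau)$, because
\begin{equation}\label{eq:nondeg}
\int\varphi(y-Y)f_y=\int\varphi F_s'-\int\varphi'(y-Y)w\geq c_0
\end{equation}
for small $\delta_1$. The continuity of $\cN$ is clear. The function $\beta$ is
constant on each component of $\R\setminus I$, and hence bounded.

\smallskip
\noindent{\bf Step 2: the equations for $f$ and $\beta$.}
We have $e^{-i\alpha}\tu_{yy}=A_y+2nB+i(B_y-2nA)$. Since $\alpha_\tau=\beta-ch$,
the real and imaginary parts of the equation for $\tu$ are
\begin{align*}
f_\tau&=c\Big(-(h+\zeta)k-\tfrac12B_y+nA\Big)+\beta k-\gamma B+R_1,\\
k_\tau&=c\Big((h+\zeta)f+\tfrac12A_y+nB\Big)-\beta f+\gamma A+R_2 .
\end{align*}
Using $h+\zeta=f_y+2n^2$ and \eqref{eq:ABh}, the first bracket equals
$-sf_y+(nf)_y-\frac12n_{yy}=G_y$. This is \eqref{eq:f}. Using $A=h+\zeta+2sn$ and
$\zeta_y=-2(fA+kB)$, the second bracket equals
$\frac12h_y+s(n_y-2nf-B)=\frac12h_y$. Thus
\begin{equation}\label{eq:k}
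k_\tau=\frac c2h_y-\beta f+\gamma A+R_2 .
\end{equation}
On the other hand, differentiating $\alpha_y=-2n$ in time gives
\begin{equation}\label{eq:n}
n_\tau=\frac12(ch-\beta)_y=\frac c2h_y+D.
\end{equation}
As $k_\tau=\dot s+n_\tau$, we obtain \eqref{eq:beta}.

\smallskip
\noindent{\bf Step 3: the equations for $h$ and $p$.}
We work on the support of $\chi$, where $R=0$. From $h=f_y+f^2+2n^2+k^2-1$ we get
$h_\tau=(\partial_y+2f)f_\tau+4nn_\tau+2kk_\tau$. By \eqref{eq:f}, \eqref{eq:k} and
\eqref{eq:n},
$$
h_\tau=c\Big((\partial_y+2f)G_y+(3n+s)h_y\Big)+4nD+Q.
$$
With $Z:=f_y+f^2$, expanding the derivatives gives
$$
(\partial_y+2f)G_y=(n-s)Z_y+2n_yZ-\tfrac12n_{yyy}.
$$
We replace $Z$ by the right-hand side of \eqref{eq:riccati}. All the terms which
contain $s$ cancel, and we find
\begin{equation}\label{eq:h}
h_\tau=c\Big(-\tfrac12n_{yyy}+(2-12n^2)n_y+2n_yh+4nh_y\Big)+4nD+Q.
\end{equation}
Finally $p_\tau=(12n^2-2h)n_\tau-2nh_\tau$. By \eqref{eq:n} and \eqref{eq:h}, this
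equals
$$
-c\,\partial_y\Big(\tfrac12h^2+2n^2+2n^2h-6n^4+\tfrac32n_y^2-(nn_y)_y\Big)
+(4n^2-2h)D-2nQ,
$$
which is \eqref{eq:p}. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:motion}.}

\smallskip
\noindent{\bf Step 1: the equation for $s$.}
Let $\mu$ be the weight associated with $f$ in Lemma \ref{lem:ode}. Since $\beta$
is bounded, \eqref{eq:beta} implies
$$
\dot s=\int\mu\Big(\gamma A-\frac12c_yh+R_2\Big).
$$
By \eqref{eq:R} the last term contributes $O(e^{-c_0/\eps})$. By \eqref{eq:coef}
and \eqref{eq:loc} the second one contributes $O(\eps M)$. Since
$\|A\|_{L^2}\leq C$, replacing $\gamma$ by $\gamma(Y)$ in the first one costs
$O(\eps^2)$. Next, $\int\mu A=\int\mu f_y+O(M)$. As $\mu_y=-2f\mu$, we have
$\int\mu f_y=2\int\mu f^2$, and \eqref{eq:riccati} gives
$$
\int\mu f_y=\frac23\int\mu(f_y+f^2)=\frac23\kappa^2+O(M).
$$
This proves the estimate for $\dot s$. In particular $|\dot s|\leq C\eps$.

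\smallskip
\noindent{\bf Step 2: the bound on $\beta$.}
The function $\beta_1:=\beta+\dot sF/\kappa^2$ is bounded. By \eqref{eq:beta} and
$\kappa^2-F^2=F_y$,
$$
(\partial_y-2f)\beta_1=\frac{\dot s}{\kappa^2}(3F_y-2wF)+c_yh-2\gamma A-2R_2 .
$$
Let $g_1:=\mathfrak r+|w|+|w_y|$ and $g:=g_1+\Lambda g_1$. Then
$\|g\|_{L^2}+\|\Lambda g_1\|_\infty\leq CN$. The right-hand side above is bounded
by $C\eps(\mathfrak e+g_1)+2|R|$. We have $\Lambda\mathfrak e\leq C\mathfrak e$, and
$\Lambda R\leq Ce^{-c_0/\eps}$ on the support of $\chi$. On that set, Lemma
\ref{lem:ode} gives
$$
|\beta_1|\leq C\eps(\mathfrak e+\Lambda g_1)+Ce^{-c_0/\eps}.
$$
The equation then bounds $\partial_y\beta_1$, and \eqref{eq:betabound} follows.

\smallskip
\noindent{\bf Step 3: the equations for $Y$ and $\Sigma$.}
We write $\varphi$ for $\varphi(\cdot-Y)$. Differentiating \eqref{eq:frame} and
using \eqref{eq:f}, we get
$$
\dot Y\int\varphi f_y=-\int\varphi f_\tau
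=s\int\varphi cf_y+\int(\varphi c)_y\big(nf-\tfrac12n_y\big)
-\int\varphi(\beta k-\gamma B).
$$
The right-hand side is $c(Y)s\int\varphi f_y+O(M+\eps)$. The estimate for $\dot Y$
follows from \eqref{eq:nondeg}. Finally,
$$
\dot\Sigma=-\frac43W_y(Y)\kappa^3\dot Y+4W(Y)\kappa s\dot s .
$$
This vanishes if $\dot Y$ is replaced by $cs$ and $\dot s$ by
$\frac23\gamma\kappa^2=\frac{cW_y}{3W}\kappa^2$. Since $|W_y|\leq C\eps$, we obtain
$|\dot\Sigma|\leq C\eps(M+\eps)$. \qed

\medskip
\noindent{\bf Proof of Proposition \ref{prop:control}.}
Write $S=S(\tau)$. By Proposition \ref{prop:excess}, $S^2\geq\eps$ and
$|K|+N^2\leq CS^2$ on $[0,\tau]$. Integrating \eqref{eq:key} gives
$$
\int_0^\tau M^2\leq C(1+\eps\tau)S^2 .
$$
The second inequality in \eqref{eq:control} follows from the Cauchy-Schwarz
inequality and $S\geq\sqrt\eps$. Integrating the estimate for $\dot\Sigma$ in
\eqref{eq:motion}, we deduce
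$$
S^2\leq S(0)^2+C\sqrt\eps\,(1+\eps\tau)S.
$$
We divide by $S\geq S(0)$ to obtain the first inequality. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:main}.}
The constant $\delta_1$ is now fixed. To a frame we associate $X=x(Y)$ and
$v=\eta(X)s$. If $\sigma_0$ and $\eps_0$ are small, Proposition \ref{prop:frame}
provides a frame at time zero such that $\cN\leq\delta_1/2$, $(X,v)\in\cO$ and
$|X-X_0|+|v-v_0|\leq C(\D_0+\eps)$. By \eqref{eq:converse},
$S(0)\leq C(\D_0+\sqrt\eps)$.

Let $\tau_1:=\eps^{-1}\min(T,\sigma_0\eps^{-1/2})$. We define the stopping time
$\tau_*$ as the supremum of those $\tau\leq\tau_1$ such that this frame extends to
a smooth family of admissible frames on $[0,\tau]$ with $(X,v)\in\cO$. It is
positive by Proposition \ref{prop:evol}. For $\tau<\tau_*$, \eqref{eq:coercive} and
\eqref{eq:control} give
\begin{equation}\label{eq:final}
\cN+\D_\eps(u;X,v)\leq CS(\tau)\leq C\big(\D_0+\sqrt\eps\,(1+\eps\tau)\big).
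\end{equation}
The right-hand side is at most $C(\sigma_0+\sqrt{\eps_0})$. We decrease $\sigma_0$
and $\eps_0$ so that it is at most $\delta_1/2$.

By \eqref{eq:motion}, $s$ and $Y$ have limits at $\tau_*$. So does $\alpha$, which
solves an ordinary differential equation with the initial condition in
\eqref{eq:bc}. The limit is a frame with $\cN\leq\delta_1/2$ and
$(X,v)\in\overline\cO$. Proposition \ref{prop:evol} applies to it. The family is
therefore smooth up to $\tau_*$, and it could be continued further unless
$\tau_*=\tau_1$ or $(X,v)(\tau_*)\in\partial\cO$. We set $T_*:=\eps\tau_*$. Then
\eqref{eq:final} is \eqref{eq:main1}.

We now return to the time $t$. Since $dx/dy=\eps/\eta$ and $c=\eta^2$, we have
$\gamma=\frac{\eps\eta}{2}\big(\frac{d-1}{x}+\frac{3\eta'}{\eta}\big)$. From
\eqref{eq:motion} we get $dX/dt=v+O(M+\eps)$, and
\begin{align*}
\frac{dv}{dt}&=\eta\eta's^2+\frac{\eta^2\kappa^2}{3}\Big(\frac{d-1}{X}
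+\frac{3\eta'}{\eta}\Big)+O(M+\eps)\\
&=\eta\eta'+\frac{d-1}{3X}(\eta^2-v^2)+O(M+\eps),
\end{align*}
where $\eta$ and $\eta'$ are evaluated at $X$. By Lemma \ref{lem:eta} this is
$a(X,v)+O(M+\eps)$. In particular both derivatives are bounded. As
$dt=\eps\,d\tau$, estimate \eqref{eq:main2} follows from \eqref{eq:control}. \qed

\medskip
\noindent{\bf Proof of Theorem \ref{thm:harm}.}
We use the following standard facts \cite{Caz,Car}. For $d=1$ and $V=x^2/2$,
equation $\gp$ is globally well-posed in $\{\psi\in H^1:\ x\psi\in L^2\}$, with
continuous dependence on the datum. The Schwartz class is preserved by the flow.
The hamiltonian is conserved, and by the identity of \cite{LM} it equals
$$
\int\Big(\frac{\eps^2}2|\partial_x\psi|^2+(V-1)|\psi|^2+\frac12|\psi|^4\Big)
=\eps E_\eps(u)-\frac12\int\eta^4 .
$$

Assume first that $\psi^0$ is a Schwartz function. We apply Theorem \ref{thm:main}
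with $\cO=\{X^2/2+v^2<\lambda\}$, where $\lambda<1$ is slightly larger than
$X_0^2/2+v_0^2$. System $\ds$ is linear, and its flow preserves the norm
$(X^2/2+v^2)^{1/2}$. By the Duhamel formula and \eqref{eq:main2}, for $t\leq T_*$,
\begin{align*}
|X-\bar X|+|v-\dot{\bar X}|&\leq C(\D_0+\eps)
+C\sqrt\eps\,(1+t)\big(\D_0+\sqrt\eps\,(1+t)\big)\\
&\leq C\big(\D_0+\eps(1+t)^2\big).
\end{align*}
After decreasing $\sigma_0$ and $\eps_0$, this prevents $(X,v)$ from reaching
$\partial\cO$ before the time $\sigma_0\eps^{-1/2}$. The conclusion follows.

For a general datum we halve $\sigma_0$ and approximate $\psi^0$ by Schwartz
functions. The corresponding curves $(X,v)$ are uniformly Lipschitz, so that a
subsequence converges uniformly. By the identity above, $\D_\eps$ is continuous on
the energy space, and both estimates pass to the limit. \qed

\appendix

\section{The background in the bulk}\label{app:A}

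We prove Lemma \ref{lem:eta}. The equation is
$\frac{\eps^2}2\Delta\eta=(\eta^2-\rho)\eta$. Choose $r>0$ such that the closed
$2r$-neighbourhood of $J$ is contained in $\Omega\cap\{\rho>0\}$. Let $x_0$ be
within distance $r$ of $J$, and let $\xi:=1-(x-x_0)^2/r^2$ for $|x-x_0|<r$. Using
$\xi'^2=4(1-\xi)/r^2$, we find that $b_-:=\sqrt\rho\,\xi^2$ and
$b_+:=\sqrt\rho/\xi$ satisfy
$$
\frac{\Delta b_-}{b_-}\geq\frac{8(1-\xi)}{r^2\xi^2}-\frac C\xi\geq-C,\qquad
\frac{\Delta b_+}{b_+}\leq\frac C{\xi^2}.
$$
The ratio $\eta/b_-$ attains its minimum $\lambda_-$ at an interior point, where
$\Delta\eta/\eta\geq\Delta b_-/b_-$. At that point
$\lambda_-^2\rho\xi^4-\rho\geq-C\eps^2$, so that $\lambda_-^2\geq1-C\eps^2$.
Likewise, $\eta/b_+$ attains its maximum $\lambda_+$ at an interior point. There
$\lambda_+^2\rho\xi^{-2}-\rho\leq C\eps^2\xi^{-2}$, so that
$\lambda_+^2\leq1+C\eps^2$. Evaluating at $x_0$, we obtain
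$|\eta-\sqrt\rho|\leq C\eps^2$ on the $r$-neighbourhood of $J$.

The equation now shows that $\Delta\eta$ is bounded there, and hence so are
$\eta'$ and $\eta''$. The bound on $\eta'-(\sqrt\rho)'$ follows by interpolation
on intervals of length $\eps$. \qed

\section{Two linear first order equations}\label{app:B}

\begin{lem}\label{lem:ode}
Let $|s|\leq s_1$, and let $f$ be continuous with
$\|f-F_s(\cdot-Y)\|_\infty\leq\kappa_1/4$. Let $\mu$ be the probability density
proportional to $\exp(-2\int_Y^yf)$, and let $g\in L^2+L^\infty$. Then
$\mu(y)\leq Ce^{-\frac32\kappa_1|y-Y|}$, and the following holds.
\begin{enumerate}
\item The equation $b_y-2fb=g$ has a bounded solution if and only if
$\int\mu g=0$. This solution is unique and satisfies $|b|\leq C\Lambda g$.
\item If $b_y+2fb=g$ and $b(Y_1)=0$ for some $Y_1$ with $|Y_1-Y|\leq1$, then
$|b|\leq C\Lambda g$.
\end{enumerate}
\end{lem}

\begin{proof}
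We have $\int_0^\infty(\kappa-F_s)=\log2$. Therefore
\begin{equation}\label{eq:mu}
\frac{\mu(y')}{\mu(y)}\leq Ce^{-\frac32\kappa_1|y'-y|}\qquad\text{if }\
Y-1\leq y\leq y'\ \text{ or }\ y'\leq y\leq Y+1.
\end{equation}
Since $|f|\leq2$, we also have $\mu(Y)\leq C$, and the bound on $\mu$ follows.

The first equation reads $(\mu b)_y=\mu g$. A bounded solution is therefore given
by both formulas
$$
b(y)=-\int_y^{\infty}\frac{\mu(y')}{\mu(y)}g(y')\,dy'
=\int_{-\infty}^y\frac{\mu(y')}{\mu(y)}g(y')\,dy',
$$
and these agree exactly when $\int\mu g=0$. We apply \eqref{eq:mu} to the first
formula if $y\geq Y$, and to the second one if $y\leq Y$. The second equation reads
$(b/\mu)_y=g/\mu$, so that $b(y)=\int_{Y_1}^y\frac{\mu(y)}{\mu(y')}g(y')\,dy'$, and
\eqref{eq:mu} applies again.
\end{proof}

\end{document}
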